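# Spectral rigidity of automorphic orbits in free groups is decided by the limit set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$, let $S$ be a nonempty subset of $\mathrm{Out}(F_N)$, and let $g\neq1$. We prove that the lengths of the elements of $Sg$ determine points of Outer space if and only if the limit set of $S$ is the whole boundary of the free factor graph. This answers a question of Carette, Francaviglia, Kapovich and Martino. There is a corresponding criterion in rank two, and $g$ may be replaced by a finite product of finitely generated subgroups of infinite index. When the criterion fails, there is an isospectral family of dimension $2N-3$, and this dimension is optimal.

## 1. Introduction

Let $F=F_N$ be free of rank $N\ge2$. Let $\mathrm{cv}_N$ be unprojectivized Outer space, and $\mathrm{CV}_N\subset\mathrm{cv}_N$ its volume-one part. A set $\Sigma\subseteq F$ is *spectrally rigid*, or simply *rigid*, if the map
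$$\ell_\Sigma:\mathrm{cv}_N\to\mathbb R^\Sigma,\qquad T\mapsto(\|x\|_T)_{x\in\Sigma}$$
is injective. Call $g\in F$ *admissible* if $g\ne1$ and, when $F=F(a,b)$ has rank two, $g$ is not conjugate to a power of $[a,b]$.

### Previous results

* Finite sets are not rigid. This is due to Smillie and Vogtmann [SV] for $N\ge3$, and to Cohen, Lustig and Steiner [CLS] for $N=2$. Both papers construct continuous isospectral families. The largest families I know of are the $(2N-5)$-parameter families in $\mathrm{CV}_N$ from [SV].
* Ray [R1] proved that no orbit $\{\Phi^n(g)\}_{n\in\mathbb Z}$ of a single automorphism is rigid. He later proved that no finite union of cosets of finitely generated infinite-index subgroups of $F$ is rigid [R2].
* Carette, Francaviglia, Kapovich and Martino [CFKM] proved that $Hg$ is rigid if $g$ is admissible and the image of $H\le\mathrm{Aut}(F)$ contains an infinite normal subgroup of $\mathrm{Out}(F)$. Their Problem 6.5 asks whether, for $N\ge3$ and an arbitrary subgroup $H$, either all nontrivial $H$-orbits are rigid or none is.

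Other known rigid sets include random walk trajectories [Ka], cosets of nontrivial normal subgroups [R2], and sets whose density decays slowly enough [Ca]. The paper [Ca] also gives a recent account of the subject.

### New results

For $N\ge3$ let $\mathcal Y$ be the free factor graph, which is hyperbolic [BF]. For $N=2$ let $\mathcal Y=\mathbb H^2$, with the usual action of $\mathrm{Out}(F_2)=\mathrm{GL}_2(\mathbb Z)$. Fix $o\in\mathcal Y$.

The *limit set* $\Lambda(S)\subseteq\partial\mathcal Y$ of $S\subseteq\mathrm{Out}(F)$ consists of the boundary points that are limits of sequences $s_no$ with $s_n\in S$. It is closed and independent of $o$. We call $S$ **full** if $\Lambda(S)=\partial\mathcal Y$.

We call $X\subseteq F$ **thin** if $X\subseteq K_1K_2\cdots K_m$ for some finitely generated subgroups $K_i$ of infinite index. Finite sets are thin, as are cosets of such subgroups and finite unions of thin sets. Put
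$$SX=\{\sigma(x):\ \sigma\in\mathrm{Aut}(F),\ [\sigma]\in S,\ x\in X\}.$$

Let $\eta_x$ be the counting current of $x\neq1$. Let $\mathbb M_N$ be the closure of $\{[\eta_x]:x\text{ primitive}\}$ in the space of projective currents.

**Theorem A.** *Let $N\ge2$, let $S\subseteq\mathrm{Out}(F)$ be any nonempty subset, and let $X$ be a thin set containing an admissible element. The following are equivalent.*

1. *$SX$ is spectrally rigid.*
2. *$S$ is full.*
3. *The closure of $\{[\eta_x]:1\ne x\in SX\}$ contains $\mathbb M_N$.*
4. *For all $T,T'\in\mathrm{cv}_N$,*
$$\sup_{1\ne x\in SX}\frac{\|x\|_{T'}}{\|x\|_T}=\sup_{1\neq x\in F}\frac{\|x\|_{T'}}{\|x\|_T}.$$

A cyclic group has at most two limit points, so Theorem A contains the main theorem of [R1]. The case $S=\{1\}$ contains the non-rigidity theorem of [R2]. Neither hypothesis on the $K_i$ can be dropped, because finite-index subgroups and nontrivial normal subgroups of $F$ are rigid.

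The space $\mathrm{cv}_N$ is a union of open cones, one for each marked graph. A fibre of $\ell_\Sigma$ meets each cone in a convex set. The *dimension* of the fibre is the largest dimension of these convex sets.

**Theorem B.** *Suppose $S$ is not full and $X$ is thin. Then $\ell_{SX}$ has a fibre of dimension at least $2N-3$, and its restriction to $\mathrm{CV}_N$ has a fibre of dimension at least $2N-4$. If $SX$ spans $H_1(F;\mathbb Z/2)$, then in neither case is there a fibre of larger dimension.*

**Corollary C.**

1. *Let $H\le\mathrm{Aut}(F)$. Either $Hg$ is rigid for every admissible $g$, or it is rigid for no $g$. Thus Problem 6.5 of [CFKM] has a positive answer.*
2. *If $H_1,\dots,H_r\le\mathrm{Aut}(F)$ and none of the orbits $H_ig_i$ is rigid, then $\bigcup_iH_ig_i$ is not rigid.*
3. *Let $N\ge3$. A subgroup $H\le\mathrm{Out}(F)$ is not full, and so has no rigid orbit, in each of the following cases:*
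   * *$H$ contains no fully irreducible element;*
   * *$H$ contains no nonabelian free subgroup;*
   * *some nontrivial conjugacy class has a finite $H$-orbit, as for mapping class groups of surfaces with boundary;*
   * *$H$ is convex cocompact, that is, finitely generated with quasi-isometrically embedded orbits in $\mathcal Y$.*
4. *Let $N=2$, let $H\le\mathrm{Out}(F)$ be finitely generated, and let $g$ be admissible. Then $Hg$ is rigid if and only if $H$ has finite index.*

Call a set $Z$ of projective currents *rigid* if the intersection numbers $\langle T,\mu\rangle$, for $[\mu]\in Z$, determine $T\in\mathrm{cv}_N$.

**Corollary D.** *A subset of $\mathbb M_N$ is rigid if and only if it is dense in $\mathbb M_N$. In particular, a set of primitive elements is rigid if and only if its counting currents are projectively dense in $\mathbb M_N$.*

This is an Outer space analogue of the theorem of Duchin, Leininger and Rafi on simple closed curves and flat metrics [DLR]. It confirms the suggestion in [CFKM, §6] that finite subsets of $\mathbb M_N$ are not rigid.

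### Method and credit

The link between non-rigidity and bounded powers of a primitive element comes from [SV, CLS], as developed in [Ka, R1]. Using attracting laminations to find such a primitive element comes from [R2]. Deducing rigidity by approximating primitive currents comes from [CFKM].

The main new step is Proposition 4.2. It replaces the train track analysis of a single automorphism by an estimate that is uniform over all automorphisms.

## 2. Background

Fix a basis $a_1,\dots,a_N$ with Cayley tree $T_0$. Write $|x|$ for word length and $\|x\|=\|x\|_{T_0}$ for cyclic length.

Let $\overline{\mathrm{cv}}_N$ be the space of trees whose length functions are nonzero limits of length functions from $\mathrm{cv}_N$. Its projectivization is compact. We use the left action $\|x\|_{sT}=\|s^{-1}x\|_T$.

We identify pairs of distinct points of $\partial F$ with lines in $T_0$. For $\Sigma\subseteq F$, let $L(\Sigma)$ be the closure of the set of axes, with both orientations, of all conjugates of nontrivial elements of $\Sigma$. As a set of pairs of boundary points, it does not depend on the basis.

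We use the following known results. The first four hold for all $N\ge2$.

**(F1) Intersection form** [KL2]. There is a continuous pairing $\langle T,\mu\rangle$ between $\overline{\mathrm{cv}}_N$ and currents. It is homogeneous in each variable, and $\langle T,\eta_x\rangle=\|x\|_T$. For $T\in\mathrm{cv}_N$ it is positive on nonzero currents, and $\{\mu:\langle T,\mu\rangle=1\}$ is compact and metrizable.

**(F2) Primitive maximizers** [FM; CFKM, §3]. For $T,T'\in\mathrm{cv}_N$, the supremum of $\|x\|_{T'}/\|x\|_T$ over $x\ne1$ is attained at a primitive element. In particular, the set of primitive elements is rigid.

**(F3) Bounded cancellation** [GJLL, Lemma 3.1; BFH, Lemma 3.1]. If $\alpha\in\mathrm{Aut}(F)$ and $h$ is a vertex of $[1,z]\subset T_0$, then $\alpha(h)$ is within distance $\sum_i|\alpha(a_i)|$ of $[1,\alpha(z)]$.

**(F4) Attracting laminations** [BFH, 1.8 and 2.4]. A fully irreducible $\phi$ has an attracting lamination $L_\phi$. In a train track representative $f$, the finite subpaths of its leaves are the subpaths of the iterated edges $f^k(e)$. The lamination $L_\phi$ is minimal. A finitely generated subgroup whose boundary contains both ends of a leaf has finite index in $F$.

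A *leaf segment* is a finite edge path in a leaf in $T_0$, and its label is a *leaf word*. By minimality and compactness, for each leaf word $u$ there is $R$ such that every leaf segment of length $R$ contains a segment $[h,hu]$, traversed in one of the two directions.

The remaining results assume $N\ge3$. Let $\mathcal A$ be the set of atoroidal fully irreducible elements of $\mathrm{Out}(F)$. It is nonempty and closed under conjugation and inversion.

**(F5) Duality.** Each $\phi\in\mathcal A$ has an attracting tree $[T_\phi]=\lim\phi^k[T_0]$ [LL]. It has an attracting current $[\mu_\phi]=\lim\phi^k[\eta_x]$, for any $x\ne1$ [Ma], and the support of $\mu_\phi$ is $L_\phi$ [KL4]. Write $L^2(T)$ for the dual lamination of $T$. By [KL3, Theorem 1.3], for $\mu\ne0$ and $T\in\overline{\mathrm{cv}}_N$:

* if $\operatorname{supp}\mu\subseteq L_\phi$, or if $\langle T_\phi,\mu\rangle=0$, then $[\mu]=[\mu_\phi]$;
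* if $L^2(T_\phi)\subseteq L^2(T)$, or if $\langle T,\mu_\phi\rangle=0$, then $[T]=[T_\phi]$.

**(F6) The minimal set** [KL1]. Every nonempty closed $\mathrm{Out}(F)$-invariant set of projective currents contains $\mathbb M_N$.

**(F7) The boundary of $\mathcal Y$** [BR; Ha; see also GH, §3.2]. A tree in $\overline{\mathrm{cv}}_N\setminus\mathrm{cv}_N$ is *arational* if every proper free factor acts freely and discretely on it. Suppose $[s_nT_0]\to[T]$.

* If $T$ is arational, then $s_no$ converges to a point $\xi(T)\in\partial\mathcal Y$. For arational trees, $\xi(T)=\xi(T')$ if and only if $L^2(T)=L^2(T')$.
* If $T$ is not arational, then no subsequence of $s_no$ converges to a point of $\partial\mathcal Y$.

The boundary $\partial\mathcal Y$ is infinite, and fully irreducible elements act loxodromically on $\mathcal Y$ [BF]. Write $\xi_\phi$ for the attracting point of $\phi\in\mathcal A$. Applying (F7) to $s_n=\phi^n$ shows that $T_\phi$ is arational and $\xi(T_\phi)=\xi_\phi$. Then (F5), (F7) and compactness give, for any sequence $s_n$,
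$$s_no\to\xi_\phi\iff[s_nT_0]\to[T_\phi].\tag{2.1}$$

The next two lemmas are standard, and hold for all $N\geq 2$.

**Lemma 2.1.** *Let $H\le\mathrm{Out}(F)$.*

1. *If $\Omega\subseteq\partial\mathcal Y$ is $H$-invariant and has at least two points, then $\Lambda(H)\subseteq\overline\Omega$.*
2. *Either $H$ is full or $\Lambda(H)$ is nowhere dense.*
3. *For $N\ge3$, the set $\{\xi_\phi:\phi\in\mathcal A\}$ is dense in $\partial\mathcal Y$.*

*Proof.* Suppose $h_no\to\xi\in\partial\mathcal Y$, and let $\zeta_1\ne\zeta_2$ be boundary points. By hyperbolicity,
$$\min_i\,(h_n^{-1}o\mid\zeta_i)_o\le(\zeta_1\mid\zeta_2)_o+O(1).$$
So for one $i$, along a subsequence,
$$(h_no\mid h_n\zeta_i)_o=d(o,h_no)-(h_n^{-1}o\mid\zeta_i)_o+O(1)\to\infty.$$
Thus $h_n\zeta_i\to\xi$, which proves (1).

The group $\mathrm{Out}(F)$ is full: it acts coboundedly when $N\ge3$, and as a lattice when $N=2$. So (1) implies (3).

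Every boundary point $\xi$ is a limit of some sequence $h_no$ with $h_n\in\mathrm{Out}(F)$. Applying the first paragraph twice to a set of three boundary points gives $\zeta\neq\zeta'$ with $h_n\zeta\to\xi$ and $h_n\zeta'\to\xi$ along a common subsequence. Hence $\partial\mathcal Y$ has no isolated points.

If $H$ is not full, the nonempty open invariant set $\partial\mathcal Y\setminus\Lambda(H)$ therefore has at least two points. It is dense by (1), which proves (2). ∎

For $s\in\mathrm{Out}(F)$, choose an automorphism $\alpha_s$ **representing $s^{-1}$** that minimizes
$$\lambda_s=\max_i|\alpha_s(a_i)|.$$
Let $E=\{a_1,\dots,a_N\}\cup\{a_ia_j:i<j\}$.

**Lemma 2.2.** *We have $\lambda_s\le3\max_{x\in E}\|\alpha_s(x)\|$. Every sequence of trees $\lambda_{s_n}^{-1}\,s_nT_0$ has a subsequence converging in $\overline{\mathrm{cv}}_N$.*

*Proof.* Let $D$ be the maximum, and let $A_i$ be the axis of $\alpha_s(a_i)$. If $A_i$ and $A_j$ are disjoint, then
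$$\|\alpha_s(a_ia_j)\|=\|\alpha_s(a_i)\|+\|\alpha_s(a_j)\|+2d(A_i,A_j).$$
So the closed $D$-neighbourhoods of the axes intersect pairwise. By Helly's property for subtrees, they have a common vertex $p$. Then $|p^{-1}\alpha_s(a_i)p|\le3D$ for all $i$, and minimality gives $\lambda_s\le3D$.

The length function of $\lambda_s^{-1}sT_0$ is $x\mapsto\|\alpha_s(x)\|/\lambda_s$. It is at most $|x|$, and it is at least $1/3$ somewhere on the finite set $E$. This gives nonzero subsequential limits. ∎

## 3. Isospectral families of optimal dimension

Consider the following condition on a set $\Sigma\subseteq F$:

> **(P)** $L(\Sigma)$ contains the axis of every primitive element.

Its failure is essentially Property $\mathcal W$ of [R1]. The next construction extends the rank-two change of basis used in [CLS, R1].

**Proposition 3.1.** *If $\Sigma$ fails (P), then $\ell_\Sigma$ has a fibre of dimension at least $2N-3$, and $\ell_\Sigma|_{\mathrm{CV}_N}$ has a fibre of dimension at least $2N-4$. In particular, $\Sigma$ is not rigid.*

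*Proof.* Choose a basis $a,b_1,\dots,b_{N-1}$ such that the axis of $a$ is not in $L(\Sigma)$. Since $L(\Sigma)$ is closed and invariant, there is $M\ge1$ such that, in this basis, no axis of an element of $\Sigma$ contains a segment labelled $a^{\pm M}$. Each nontrivial $x\in\Sigma$ thus has a cyclically reduced form
$$y_1a^{k_1}\cdots y_ra^{k_r},\qquad r\ge1,\quad y_j\in\{b_i^{\pm1}\},\quad|k_j|<M.$$
Indices are taken modulo $r$, and $k_j\ne0$ whenever $y_{j+1}=y_j^{-1}$.

*Change of basis.* Choose an injection $t:\{b_i^{\pm1}\}\to M\mathbb Z$, and put
$$\hat y=a^{-t(y)}\,y\,a^{t(y^{-1})}.$$
Then $\widehat{y^{-1}}=\hat y^{-1}$, and $a$ together with the elements $c_i=\hat b_i$ is a basis. The element $x$ is conjugate to
$$\hat y_1a^{k_1'}\cdots\hat y_ra^{k_r'},\qquad k_j'=k_j-t(y_j^{-1})+t(y_{j+1}).\tag{3.1}$$
If $y_{j+1}=y_j^{-1}$, then $k_j'=k_j\ne0$. Otherwise $|t(y_{j+1})-t(y_j^{-1})|\ge M>|k_j|$. So every $k_j'$ is nonzero.

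*The graph.* Take a finite tree with $N$ leaves $v,v_1,\dots,v_{N-1}$ and with all other vertices trivalent. It has $2N-3$ edges. Attach a loop at each leaf to obtain a trivalent graph $\Gamma$.

Mark $\Gamma$ so that $a$ is the loop at $v$, and $c_i$ runs from $v$ to $v_i$, around the loop there, and back. Because all $k_j'$ are nonzero, the word (3.1) spells a cyclically reduced loop in $\Gamma$.

*The metrics.* Give the tree edges $e$ positive lengths $l_e$, subject only to $d_i:=d(v,v_i)<1/2$ for all $i$. Give the loop at $v$ length $1$, and the loop at $v_i$ length $1-2d_i$. These metrics form a convex subset of dimension $2N-3$ in the cone of $\Gamma$.

Each based loop $c_i$ has length $1$. So $x$ has length $r+\sum_j|k_j'|$ throughout the family.

The volume is $N-\sum_e(2n_e-1)l_e$, where $n_e\ge1$ is the number of paths $[v,v_i]$ that cross $e$. This is a nonconstant affine function of the parameters. Rescaling one of its nonempty level sets gives an isospectral family of dimension $2N-4$ in $\mathrm{CV}_N$. ∎

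**Proposition 3.2.** *If $\Sigma$ spans $H_1(F;\mathbb Z/2)$, then all fibres of $\ell_\Sigma$ have dimension at most $2N-3$, and all fibres of $\ell_\Sigma|_{\mathrm{CV}_N}$ have dimension at most $2N-4$.*

*Proof.* Consider the cone of a marked graph $\Gamma$ with $q\le3N-3$ edges. On this cone, the length of $x$ is the scalar product of the edge-length vector with the vector $c(x)\in\mathbb Z^q$ that counts edge crossings of the reduced loop for $x$.

Modulo $2$, the vector $c(x)$ is the cycle representing $x$ in $H_1(\Gamma;\mathbb Z/2)\subseteq(\mathbb Z/2)^q$. So $N$ of the vectors $c(x)$, $x\in\Sigma$, are independent modulo $2$, and hence over $\mathbb R$. Fibres in this cone therefore have dimension at most $q-N$.

This proves both bounds, except for the second when $q=3N-3$. In that case $\Gamma$ is trivalent, so $(1,\dots,1)$ is not a cycle modulo $2$. Fixing the volume then imposes one more independent equation. ∎

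## 4. The uniform estimate

In this section $N\ge2$ and $\phi$ is any fully irreducible element. Leaves are those of $L_\phi$.

**Lemma 4.1.** *For each $V$ there is $R$ such that, for every subgroup $J\le F$ of infinite index, every leaf segment of length at least $R$ has vertices in more than $V$ distinct right cosets of $J$.*

*Proof.* Suppose not. Then there are infinite-index subgroups $J_n$ and leaf segments $I_n$, with lengths tending to infinity, such that the image $\Delta_n$ of $I_n$ in the Schreier graph $J_n\backslash T_0$ has at most $V$ vertices.

There are only finitely many such labelled graphs. So we may assume that all $\Delta_n$ are isomorphic to one graph $\Delta$, which immerses in the rose $F\backslash T_0$.

Arbitrarily long leaf words can be read in $\Delta$. By König's lemma and the fact that $L_\phi$ is closed, an entire leaf can be read in $\Delta$. By (F4), $\pi_1(\Delta)$ has finite index in $F$. But $\pi_1(\Delta)$ is conjugate into $J_n$, a contradiction. ∎

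**Proposition 4.2.** *Let $X$ be thin, and suppose $L_\phi\subseteq L(SX)$. Then there is a sequence $s_n\in S$ such that, for every leaf word $u$,*
$$|\alpha_{s_n}(u)|\le2N\lambda_{s_n}\quad\text{for all sufficiently large }n.$$

*Proof.* Let $X\subseteq K_1\cdots K_m$ as in the definition of thinness. Write $\alpha_n=\alpha_{s_n}$ and $\lambda_n=\lambda_{s_n}$ for the sequence chosen below.

*Step 1: reduction to one subgroup.* By hypothesis, there are $s_n\in S$ and $1\ne x_n\in X$ such that the axis of $z_n=\alpha_n^{-1}(x_n)$ contains a leaf segment of length $n$. The vertices of this axis lie in $\|z_n\|$ right cosets of $\langle z_n\rangle$. So Lemma 4.1 gives $\|z_n\|\to\infty$.

The segment $[1,z_n]$ contains a fundamental domain for the action of $\langle z_n\rangle$ on the axis. A subsegment of the axis of length at most $\|z_n\|$ is covered by two translates of this domain. Hence $[1,z_n]$ contains a leaf segment of length at least $\frac12\min(n,\|z_n\|)$.

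Write $x_n=k_{n,1}\cdots k_{n,m}$ with $k_{n,j}\in K_j$. The segment $[1,z_n]$ is covered by $m$ segments, which are translates of the $[1,\alpha_n^{-1}(k_{n,j})]$. One of them contains at least a fraction $1/m$ of the leaf segment.

After translating and passing to a subsequence, we obtain a fixed subgroup $K=K_j$, elements $k_n\in K$, and leaf segments
$$I_n\subseteq[1,\alpha_n^{-1}(k_n)]$$
whose lengths tend to infinity. This fixes the sequence $s_n$.

Since $K$ is finitely generated, the vertices of all the segments $[1,k]$, for $k\in K$, lie in a finite number $V$ of right cosets of $K$. These cosets are the vertices of the based Stallings graph of $K$.

*Step 2: the bound.* Let $u$ be a leaf word, and put $B_n=N\lambda_n$. Suppose that $|\alpha_n(u)|>2B_n$ for infinitely many $n$, and consider only these $n$. Choose a vertex $y_n\in[1,\alpha_n(u)]$ at distance at least $B_n$ from both ends. Let
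$$Q_n=\{h\in F:[h,hu]\subseteq I_n\}.$$

For $h\in Q_n$, (F3) shows that $\alpha_n(h)$ and $\alpha_n(h)\alpha_n(u)$ both lie within $B_n$ of $[1,k_n]$. These two points are more than $2B_n$ apart. Since $T_0$ is a tree, every point between them at distance at least $B_n$ from both lies on $[1,k_n]$. In particular,
$$\alpha_n(h)\,y_n\in[1,k_n]\qquad\text{for all }h\in Q_n.$$

So the coset $K\alpha_n(h)y_n$ takes at most $V$ values as $h$ ranges over $Q_n$. The element $y_n$ does not depend on $h$. Hence $Q_n$ lies in at most $V$ right cosets of the infinite-index subgroup $J_n=\alpha_n^{-1}(K)$.

By minimality of $L_\phi$, there is $R$, depending on $u$ but not on $n$, such that for large $n$ every vertex of $I_n$ is within distance $R$ of $Q_n$. The vertices of $I_n$ therefore lie in at most
$$V\cdot\#\{w\in F:|w|\le R\}$$
right cosets of $J_n$. This bound is independent of $n$, which contradicts Lemma 4.1. ∎

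## 5. Rank at least three

**Proposition 5.1.** *Let $N\ge3$. If $X$ is thin and $SX$ satisfies (P), then $S$ is full.*

*Proof.* Let $\phi\in\mathcal A$. By (P), the currents $\phi^k\eta_{a_1}$ are supported in the closed set $L(SX)$. So is their projective limit $\mu_\phi$. Thus $L_\phi\subseteq L(SX)$.

Take $s_n$ from Proposition 4.2. By Lemma 2.2, we may assume $\lambda_{s_n}^{-1}s_nT_0\to T\in\overline{\mathrm{cv}}_N$. Then
$$\|u\|_T\le2N\quad\text{for every leaf word }u.\tag{5.1}$$

Choose cyclically reduced leaf words $u_j$ with $|u_j|\to\infty$. For example, read along a leaf from one occurrence of a letter to just before a distant occurrence of the same letter. By (F1), we may assume $\eta_{u_j}/|u_j|\to\mu\ne0$.

If a reduced word $w$ is not a leaf word, every occurrence of $w^{\pm1}$ in the cyclic word $u_j$ crosses the point where the ends of $u_j$ are joined. There are at most $2|w|$ such occurrences. So $\mu$ gives measure zero to the cylinder of $w$.

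Hence $\operatorname{supp}\mu\subseteq L_\phi$, and $[\mu]=[\mu_\phi]$ by (F5). By (5.1) and (F1),
$$\langle T,\mu\rangle=\lim_j\frac{\|u_j\|_T}{|u_j|}=0.$$
So $[T]=[T_\phi]$ by (F5), and $\xi_\phi\in\Lambda(S)$ by (2.1). The points $\xi_\phi$ are dense by Lemma 2.1, and $\Lambda(S)$ is closed. Therefore $S$ is full. ∎

**Proposition 5.2.** *Let $N\ge3$. If $S$ is full and $g\ne1$, then the closure of $S[\eta_g]$ contains $\mathbb M_N$.*

*Proof.* Let $\phi\in\mathcal A$, and choose $s_n\in S$ with $s_no\to\xi_\phi$. Only finitely many $s$ have $\lambda_s$ below a given bound, so $\lambda_{s_n}\to\infty$.

By Lemma 2.2, (2.1) and (F1), we may pass to a subsequence along which
$$\lambda_{s_n}^{-1}s_nT_0\to T\ \text{ with }[T]=[T_\phi],\qquad\frac{\eta_{s_ng}}{\|s_ng\|}\to\nu\ne0.$$
By continuity,
$$\langle T,\nu\rangle=\lim_n\frac{\|g\|}{\lambda_{s_n}\|s_ng\|}=0.$$
So $[\nu]=[\mu_\phi]$ by (F5).

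The closure of $S[\eta_g]$ thus contains the closure of the nonempty $\mathrm{Out}(F)$-invariant set $\{[\mu_\phi]:\phi\in\mathcal A\}$. By (F6), it contains $\mathbb M_N$. ∎

## 6. Rank two

Let $F=F(a,b)$, and write $\bar x\in\mathbb Z^2$ for the abelianization of $x$. Identify $\mathrm{Out}(F)$ with $\mathrm{GL}_2(\mathbb Z)$ and $\partial\mathbb H^2$ with $\mathbb{RP}^1$. Let $m(A)$ be the largest absolute value of an entry of the matrix $A$. We use the following classical facts.

* In a cyclically reduced primitive word, each generator occurs with only one sign. So $\|x\|=|\bar x|_1$ for primitive $x$.
* A nonnegative matrix in $\mathrm{GL}_2(\mathbb Z)$ is a product of nonnegative elementary matrices and permutation matrices. So it is induced by an automorphism sending $a$ and $b$ to positive words.
* If $s_n\in\mathrm{GL}_2(\mathbb Z)$ and $s_n/m(s_n)$ converges to a matrix of rank one, then $s_no$ converges to the image line of that matrix. This follows from the singular value decomposition.
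* A hyperbolic matrix in $\mathrm{SL}_2(\mathbb Z)$ is fully irreducible. It is a pseudo-Anosov class of the once-punctured torus, so it fixes no admissible conjugacy class.

**Proposition 6.1.** *Let $N=2$. If $X$ is thin and $SX$ satisfies (P), then $S$ is full.*

*Proof.* Let $\phi\in\mathrm{SL}_2(\mathbb Z)$ have positive entries, with Perron eigenvector $v$. Represent it by a positive automorphism $\Phi$, which is a train track map on the rose. The leaf words are the subwords of the cyclically reduced primitive words $\Phi^k(a)^{\pm1}$ and $\Phi^k(b)^{\pm1}$. So (P) gives $L_\phi\subseteq L(SX)$.

Take $s_n$ from Proposition 4.2, and put $A_n=s_n^{-1}$. The elements $a$, $b$ and $ab$ are primitive, so Lemma 2.2 gives $\lambda_{s_n}\le12\,m(A_n)$. Thus, for each leaf word $u$ and all large $n$,
$$|A_n\bar u|_1\le|\alpha_{s_n}(u)|\le48\,m(A_n).$$

Pass to a subsequence along which $\det A_n$ is constant and $A_n/m(A_n)\to A\ne0$. Taking $u=\Phi^k(a)$ gives $|A\phi^k\bar a|_1\le48$ for all $k$. The vectors $\phi^k\bar a$ tend to infinity, and their directions tend to that of $v$. So $Av=0$.

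Now $s_n=\pm\operatorname{adj}(A_n)$ and $m(s_n)=m(A_n)$. Hence $s_n/m(s_n)\to\pm\operatorname{adj}(A)$, whose image is $\ker A=\mathbb Rv$. Therefore $[v]\in\Lambda(S)$.

Every open interval of positive directions contains a pair of Farey neighbours. Suitably ordered, they are the columns of a matrix $\phi$ as above, and $[v]$ lies between them. So $\Lambda(S)$ contains every direction in the closed positive quadrant. The same argument with the basis $(a,b^{-1})$ gives the remaining directions. ∎

**Proposition 6.2.** *Let $N=2$. If $S$ is full and $g$ is admissible, then the closure of $S[\eta_g]$ contains $\mathbb M_2$.*

*Proof.* The basis $(a,b)$ is arbitrary, so it suffices to show that the closure contains $[\eta_a]$. Take $o$ on the Farey edge joining $[\bar a]$ and $[\bar b]$.

Fix $r\ge1$. Choose an irrational direction $[v]$ inside the cone spanned by $(1,0)$ and $(r,1)$. Choose $s_n\in S$ with $s_no\to[v]$.

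*We claim that $\|s_ng\|\to\infty$.* Otherwise, after passing to a subsequence, the conjugacy class $s_ng$ is constant. Its stabilizer then contains every $s_ns_1^{-1}$, and so has $[v]$ as a limit point. But this stabilizer contains no hyperbolic matrix, because $g$ is admissible. A subgroup of $\mathrm{PSL}_2(\mathbb Z)$ without hyperbolic elements is finite or cyclic parabolic, and has no irrational limit point. This contradiction proves the claim.

The directions $(1,0)$ and $(r,1)$ are joined by a Farey edge. For large $n$, the point $s_no$ lies in the open half-plane bounded by this edge and facing $[v]$. Farey edges do not cross, so both columns of $s_n$ lie, up to sign, in the closed cone spanned by $(1,0)$ and $(r,1)$. Thus
$$s_n=\begin{pmatrix}1&r\\0&1\end{pmatrix}p_n\varepsilon_n,$$
where $p_n\in\mathrm{GL}_2(\mathbb Z)$ is nonnegative and $\varepsilon_n$ is diagonal with entries $\pm1$.

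So $s_n$ has a representative $\sigma_n$ that sends each generator to a positive word in $a$ and $ba^r$, or to the inverse of such a word. A subword of length $l$ of such a word contains at most $1+l/r$ letters $b^{\pm1}$.

The cyclic reduction of $\sigma_n(g)$ is a concatenation of at most $|g|$ of these subwords. Its proportion of letters $b^{\pm1}$ is therefore at most
$$\frac{|g|}{\|s_ng\|}+\frac1r.$$
By the claim, this is at most $2/r$ for large $n$.

Letting $r\to\infty$, we obtain elements $g_r\in Sg$ whose cyclic words have a proportion of letters $b^{\pm1}$ tending to zero. By (F1), a subsequence of $\eta_{g_r}/\|g_r\|$ converges to a nonzero current. This current is supported on lines that cross no $b$-edge. Such lines are translates of the axis of $a$, so the current is a multiple of $\eta_a$. ∎

## 7. Proofs of the main results

**Proof of Theorem A.**

(1)⇒(2). By Proposition 3.1, $SX$ satisfies (P). Apply Proposition 5.1 or 6.1.

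(2)⇒(3). Apply Proposition 5.2 or 6.2 to an admissible element of $X$.

(3)⇒(4). By (F1), the function $[\mu]\mapsto\langle T',\mu\rangle/\langle T,\mu\rangle$ is continuous. So its supremum over $SX$ is at least its value at any primitive element. Apply (F2).

(4)⇒(1). Suppose $T$ and $T'$ agree on $SX$. Applying (4) to $(T,T')$ and to $(T',T)$ shows that their length functions agree on all of $F$. Hence $T=T'$. ∎

**Proof of Theorem B.** By Proposition 5.1 or 6.1, $SX$ fails (P). Apply Propositions 3.1 and 3.2. ∎

The spanning hypothesis holds, for example, for the orbit of $a_1$ under any automorphism that cyclically permutes the basis of $H_1(F;\mathbb Z/2)$. So both dimensions are optimal already for the cyclic orbits of [R1].

**Proof of Corollary C.** If $g$ is not admissible, every automorphism sends it to a conjugate of $g^{\pm1}$. Up to conjugacy its orbits are finite, so they are not rigid.

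(1) Condition (2) of Theorem A does not involve $g$.

(2) Let $S$ be the union of $\{1\}$ and the images in $\mathrm{Out}(F)$ of those $H_i$ for which $g_i$ is admissible. By Theorem A, none of these images is full. By Lemma 2.1, $\Lambda(S)$ is a finite union of nowhere dense sets, so $S$ is not full. The union of the orbits lies in $S\{g_1^{\pm1},\dots,g_r^{\pm1}\}$, which is not rigid by Theorem B.

(3) Suppose $H$ is full. We exclude the four cases in turn.

A group of isometries of a hyperbolic space with at least two limit points contains a loxodromic element [Gr, §8]. Such an element has no periodic vertex in $\mathcal Y$, so it is fully irreducible.

A subgroup containing a fully irreducible element is virtually cyclic or contains a nonabelian free group [BFH]. Since $\Lambda(H)$ is infinite, $H$ is not virtually cyclic.

By Theorem A, every nontrivial $H$-orbit is rigid. So no nontrivial conjugacy class has a finite orbit.

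It remains to exclude convex cocompactness. By (2.1), the closure $C$ of $H[T_0]$ contains the $\mathrm{Out}(F)$-invariant set $\{[T_\phi]:\phi\in\mathcal A\}$. Fix $\phi\in\mathcal A$. Let $\tau$ send $a_2$ to $a_2a_1$ and fix the other generators. The length of $a_1$ in $\tau^{-n}T_\phi$ is constant, while by (F1)
$$\tfrac1n\|a_2\|_{\tau^{-n}T_\phi}=\big\langle T_\phi,\tfrac1n\eta_{a_2a_1^n}\big\rangle\to\|a_1\|_{T_\phi}>0.$$

So any accumulation point $[T']\in C$ of $[\tau^{-n}T_\phi]$ has $\|a_1\|_{T'}=0$. The tree $T'$ is neither arational nor in $\mathrm{cv}_N$. Choose distinct $h_n\in H$ with $[h_nT_0]\to[T']$. By (F7), no subsequence of $h_no$ converges to a point of $\partial\mathcal Y$.

If $H$ were convex cocompact, it would be a hyperbolic group, and a subsequence of $h_n$ would converge to a point of $\partial H$. The corresponding subsequence of $h_no$ would then converge to a point of $\partial\mathcal Y$, a contradiction.

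(4) A finitely generated Fuchsian group has the whole circle as its limit set if and only if it is a lattice. A subgroup of $\mathrm{PSL}_2(\mathbb Z)$ is a lattice if and only if it has finite index. Apply Theorem A. ∎

**Proof of Corollary D.** For $T,T'\in\mathrm{cv}_N$, the set of $[\mu]$ with $\langle T,\mu\rangle=\langle T',\mu\rangle$ is closed. So a set of projective currents is rigid if and only if its closure is. By (F2), dense subsets of $\mathbb M_N$ are therefore rigid.

Now let $Z\subseteq\mathbb M_N$ be nonempty and not dense. Choose a nonempty open set $U\subseteq\mathbb M_N$ with $\overline U\cap\overline Z=\varnothing$, and put
$$S=\{s\in\mathrm{Out}(F):s[\eta_{a_1}]\notin U\}.$$
The closure of $S[\eta_{a_1}]$ misses $U$, so it is not rigid by Theorem A. Since primitive classes are dense in $\mathbb M_N$, this closure contains $\mathbb M_N\setminus\overline U$, and hence contains $Z$. So $Z$ is not rigid. ∎
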